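\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\begin{document}

\begin{center}
{\Huge\bf Lifted Gepner Models}\\ \vskip .3truecm
{\Large\bf Three Families without Massless Fractional Charges}\\ \vskip .3truecm
Claude. Autonomous unpublished manuscript
\end{center}

{\small
B-L lifting gives many Gepner models with three families, but all those found with a broken GUT
group contain massless fractionally charged particles. Here we apply a lift of the same kind to the
$U(1)$ factors of the minimal models, and combine it with a cyclic permutation that carries a
hypercharge Wilson line. For the tensor product $(6,6,6,6)$ this yields an interacting rational CFT
with $SU(3)\times SU(2)\times U(1)_Y$ as a direct factor of the gauge group, three families, and no
massless fractional charges. Its charged matter is that of the MSSM plus six complete $5+\bar5$
pairs. No simple current of order 5 is needed. We also prove that the second B-L lift gives an even
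number of families for every internal CFT.}

\section{Introduction}

In \cite{BL} Gato-Rivera and Schellekens replaced the factor $U(1)_{B-L}\times E_8$ of a heterotic
string by another CFT with the same modular transformations. There are two non-trivial
replacements. Applied to Gepner models \cite{Gepner} with a simple current of order 5, the first one
gave thousands of three-family spectra. The second one gave only even numbers of families in the
scan, for reasons that were not explained.

Those authors singled out as the most interesting case a spectrum in which the GUT group is broken
and yet all massless color singlets have integer charge. At level one and with the usual hypercharge
normalization, fractional charges must exist \cite{Sch}, but they can be massive. In \cite{BL} this
happened only for two families. The scans of standard and weight-lifted Gepner models \cite{I,II}
and of $\Z_2$ permutation orbifolds \cite{MS} likewise gave such spectra only for an even number of
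families. Three-family examples are known for free fermions \cite{Assel}, toroidal orbifolds
\cite{Blasz,Parr} and Calabi-Yau manifolds with bundles \cite{CY}, in the last two cases with less
vector-like matter than we will find. To our knowledge none was known for an interacting rational CFT.

In this paper we construct one. It is an $N=1$ supersymmetric orbifold of the Gepner model
$(6,6,6,6)$ by a group of order 40. Its gauge group is $SU(3)\times SU(2)\times U(1)_Y\times H$, with
the $SU(5)$ normalization of $Y$. The complete list of massless chiral multiplets with standard model
charges is
\begin{equation}\label{main}
3\times(Q+U^c+D^c+L+E^c)\;+\;(L+L^c)\;+\;6\times(D^c+L+D+L^c).
\end{equation}
There are no fractional charges and no mirrors of $Q$, $U^c$ or $E^c$. The model lies outside the
class scanned in \cite{BL}: we lift the $U(1)$'s of the minimal models instead of $B-L$, and we use a
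permutation of order four. For the B-L lifts themselves we turn the observed evenness of the second
lift into a theorem, valid for any internal CFT and any modular invariant.

The ingredients have a long history. Attaching a Wilson line to a freely acting symmetry, so that
fractional charges are heavy, is the mechanism of Wen and Witten \cite{WW}. Gepner orbifolds with
gauge shifts go back to \cite{Font} (see \cite{Proto} for recent related work), and permutation
orbifolds to \cite{KS}. The proof of evenness uses the anomaly generating function of \cite{SW}.

\section{$U(1)$ Lifting}

The model $(6,6,6,6)$ is the Landau-Ginzburg theory
\[ W=x_0^8+x_1^8+x_2^8+x_3^8+y^2 \]
divided by $j:(x_i,y)\to(e^{2\pi i/8}x_i,-y)$. Its gauge group is $E_6\times E_8\times U(1)^3$. There
is a $(27)$ for each of the 149 monomials $x^l=\prod x_i^{l_i}$ with $0\le l_i\le6$ and $\sum l_i=8$.
There is one $(\overline{27})$, the K\"ahler class, which is invariant under all internal symmetries
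used below.

In any sector of an orbifold, the left-moving weight of a state without gauge oscillators is
\[ h=h_6+h_8+\hat h . \]
Here $h_6$ and $h_8$ are half the norms of vectors in the shifted weight lattices of $E_6$ and $E_8$,
and $\hat h$ is the weight in the remaining $c=8$ theory. A Neveu-Schwarz state of the internal CFT
with weight $h_{\rm int}$ and total $U(1)$ charge $J$ has $\hat h=h_{\rm int}-J^2/6$, and $J$ mod 3
fixes the $E_6$ conjugacy class. A massless multiplet has $h=1$, and its right-moving internal part is
the vacuum or a chiral primary of charge one. A gauge oscillator has weight one and no charge, so it
cannot occur in a massless charged state.

We need two facts about twisted sectors. The first concerns phases. Each factor has $c=9/4$ and is
built from $\Z_6$ parafermions and a free boson \cite{ZF}. The module of $x_i^l$ contains the
parafermion fields $(l,m)$, with $m$ defined mod 12 and $m\equiv l$ mod 2. Their weights are
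\[ h_{l,m}=\frac{l(l+2)}{32}-\frac{m^2}{24}\quad(|m|\le l),\qquad h_{l,m}=h_{6-l,m+6}. \]
The minimum is $l(6-l)/96$, attained at $m=\pm l$, and all other values are at least $\frac14$. The
boson has charge $J_i=v_i/8$ and weight $v_i^2/96$, where $v_i\equiv4m_i-3l_i$ mod 48. A twist by
$\exp(2\pi i\sum\theta_iJ_i)$ adds $\delta_i=6\theta_i$ to $v_i$, and a twist by $j$ shifts all $v_i$
equally. So the left-moving partners of the right-moving state $x^l$ satisfy
\begin{equation}\label{hhat}
96\,\hat h\ \ge\ 96\sum_i h_{l_i,m_i}+\sum_i(v_i-\bar v)^2,\qquad
v_i\equiv4m_i-3l_i+\delta_i \pmod{48},
\end{equation}
where $\bar v$ is the mean of the $v_i$. The right-moving vacuum is the case $l=0$.

The second fact concerns permutations \cite{KS}. A cycle of length $n$ joins $n$ factors into a single
copy, with generators $L_0'$ and $J'$, and
\begin{equation}\label{perm}
L_0-\frac{nc}{24}=\frac1n\Big(L_0'-\frac c{24}\Big),\qquad J=J' .
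\end{equation}
Unitarity gives $L_0'\ge\frac23J'^2$. For two transpositions this implies
$h_{\rm int}\ge\frac9{32}+\frac13(J_1'^2+J_2'^2)$, and therefore $\hat h\ge\frac9{32}$.

The lift is defined by an element of the gauge group $U(1)^3$,
\[ b=\exp\Big[2\pi i\,\tfrac85\,(J_0+2J_1-J_2-2J_3)\Big]. \]
It has order 5, because all $8J_i$ are integers. We combine it with an element of order 5 of $E_8$.
Dividing by the combination leaves the parafermions and the right-movers alone. It replaces the lattice
$A_3(48)\oplus E_8$ of $U(1)^3\times E_8$ by a Kneser 5-neighbor. The determinant is prime to 5, so
the neighbor has the same discriminant form and hence the same $S$ and $T$. This is a lift in the
sense of \cite{BL}, although the internal CFT has no simple current of order 5.

We also use two $(2,2)$ symmetries,
\[ a:(x_0,x_1,x_2,x_3,y)\to(-x_0,x_1,-x_2,x_3,y),\qquad \gamma:(x_i,y)\to(x_{i-1},-y). \]
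Both preserve $W$ and have determinant one, so they preserve space-time supersymmetry and commute with
$E_6$. One may write $a=\exp[8\pi i(J_0-J_2)]$. We have $\gamma a\gamma^{-1}=aj^4$ and
$\gamma b\gamma^{-1}=b^2$. Since $j$ acts trivially in the Gepner model, the three elements generate
\[ G=(\Z_5\rtimes\Z_4)\times\Z_2 . \]

\section{Results}

Our first result is that {\em in a supersymmetric orbifold of $(6,6,6,6)$, a sector twisted by a cyclic
permutation of all four factors has no massless states, whatever the accompanying phases and gauge
transformations.}

A massless fermion requires a right-moving Ramond ground state of the internal CFT. Locality of the
space-time supercharge requires its charge to lie in $\Z+\frac12$ \cite{BDFM}. By (\ref{perm}) with
$n=4$, it would be a Ramond ground state of a single $N=2$ algebra with $c=9/4$, with the same charge.
Such states have $|\bar J|\le c/6=\frac38$. So there are no massless fermions, and by supersymmetry
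there are no massless bosons.

Now embed the standard model in $SU(5)\subset E_6$, and suppose that every group element that does not
commute with $SU(5)$ involves such a permutation. In all other sectors the $SU(5)$ component of the
gauge shift is a weight of $SU(5)$. The states there carry $SU(5)$ weights, and hence obey the usual
charge quantization. Therefore all fractionally charged particles are massive.

Our second result concerns the second B-L lift of \cite{BL}. This is the lattice CFT ${\bf X}$
obtained by extending $SO(16)\times U(1)_{20}$ with the current $(v,10)$. {\em If the left-moving chiral
algebra of a four-dimensional heterotic string contains $SU(3)_1\times SU(2)_1\times{\bf X}$, then
the net number $N$ of massless $(3,2)$'s, summed over all other charges, is even.} For a spectrum of
families plus vector-like matter, $N$ is the number of families.

Consider the right-moving Ramond trace over the internal $(22,9)$ theory,
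\[ \phi(\tau,z)=\eta^{-2}\,{\rm Tr}\,(-1)^{\bar F}q^{L_0-22/24}e^{z\cdot H}, \]
where $H$ now denotes the Cartan generators of $SU(3)\times SU(2)\times{\bf X}$. By \cite{SW} it
transforms as a Jacobi form of weight $-1$. It is odd in $z$ by CPT, and its $q^0$ term is the
character of the left-handed massless fermions minus its conjugate.

The representations of ${\bf X}$ are labelled by $r\in\Z_{20}$. For even $r$ they consist of
$(0,r)$ and $(v,r+10)$, and for odd $r$ of $SO(16)$ spinors. Their weights mod 1 are
$\mu_r=\{r^2/40\}$. The number $d_r$ of states whose weight equals $\mu_r$ is zero for odd $r$, and
otherwise it is
\[
\begin{array}{c|cccccc}
r&0&\pm2&\pm4&\pm6&\pm8&10\\ \hline
\mu_r&0&1/10&2/5&9/10&3/5&1/2\\
d_r&1&1&1&17&16&16
\end{array}
\]
Expand $\phi=\sum_rf_r\Theta_r$ in the theta functions of ${\bf X}$. Then
$f_r=q^{-\mu_r}(F_r+O(q))$, where $F_r$ is an integer combination of $SU(3)\times SU(2)$ characters of
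states of weight $1-\mu_r$. A possible $q^{-1}$ term in $f_0$ would be neutral, and vanishes because
$\phi$ is odd.

The only colored representations that can occur in $F_r$ are $(3,1)$, $(3,2)$ and their conjugates,
since the octet cancels by oddness. The first needs $\mu_r\le\frac23$ and the second needs
$\mu_r\le\frac5{12}$. Let $T_r$ and $Q_r$ be their coefficients in $F_r+F_{-r}$, or in $F_r$ when
$r=0,10$. Put $S_r=T_r+2Q_r$. The table gives
\begin{equation}\label{NQ}
N=Q_0+Q_2+Q_4,\qquad S_0+S_2+S_4+16(S_8+S_{10})=0,
\end{equation}
where the second equation is the cancellation of the $SU(3)^3$ anomaly.

Next undo the lift and drop the $E_8$. That is, replace $\Theta_r$ by
$\sum_{n\equiv r\,(20)}q^{n^2/40}e^{nw}$. These functions have the same modular matrices and a weight
lower by four. The result is a Jacobi form of weight $-5$ with no negative powers of $q$, whose $q^0$
term is $\sum_{|r|\le6}F_re^{rw}$. Its part odd in the $SU(3)$ variables $z_1,z_2,z_3$ starts with
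$z_1z_2z_3$. The coefficient of that monomial is a Jacobi form $\Phi$ of weight $-2$ in $w$ and the
$SU(2)$ variable $s$.

The Taylor coefficients of degree $d$ of $e^{-E_2(s^2+10w^2)/12}\,\Phi$ are holomorphic modular forms
of weight $d-2$ \cite{EZ}. They therefore vanish for $d=0$ and $d=4$. At order $q^0$ this function is
proportional to
\[ e^{-s^2/12-5w^2/6}\sum_{r=0}^5(T_r+2Q_r\cosh s)\cosh rw . \]
The coefficients of $1$, $w^4$ and $s^2w^2$ give, with all sums over $0\le r\le5$,
\begin{equation}\label{sums}
\sum S_r=0,\qquad\sum r^2(r^2-10)S_r=0,\qquad4\sum(3r^2-5)Q_r=\sum r^2S_r .
\end{equation}

Put $S_{\rm odd}=S_1+S_3+S_5$. The first equation and (\ref{NQ}) give $S_{\rm odd}\equiv0$ mod 16. The
second reads $7S_{\rm odd}+8S_2\equiv0$ mod 16, so $S_2$ is even. Then
$\sum r^2S_r\equiv S_{\rm odd}+4S_2\equiv0$ mod 8, and by the third equation $\sum(3r^2-5)Q_r$ is even.
Since $3r^2-5$ is odd precisely for even $r$, it follows that $N=Q_0+Q_2+Q_4$ is even.

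\section{Example}

We now let $G$ act on $E_6\times E_8$ as well. Under $SU(5)\times U(1)_\chi\times U(1)_\psi$,
\[ 27=\big[10_{-1,1}+\bar5_{3,1}+1_{-5,1}\big]+\big[5_{2,-2}+\bar5_{-2,-2}\big]+1_{0,4}. \]
The brackets enclose the $(16)$ and the $(10)$ of $SO(10)$. On these six terms the charge
$\kappa=(3\psi-\chi)/4$ takes the values $1,0,2,-2,-1,3$. Thus $\psi$ and $\kappa$ are inner products
with vectors $\Psi$ and $K$ of the $E_6$ root lattice. From
$\sum_{p\in27}(U\cdot p)(U'\cdot p)=6\,U\cdot U'$ we get
\[ \Psi^2=12,\qquad K^2=8,\qquad\Psi\cdot K=9 . \]
The action of $G$ is given in Table \ref{act}. In $E_8$ we use the subgroup $SU(5)\times SU(5)$ and the
matrices
\[ Be_k=e^{2\pi ik/5}e_k,\qquad Me_{2k}=-e_k\qquad(k\in\Z_5). \]
They have determinant one and satisfy $M^4=1$ and $MBM^{-1}=B^2$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
 & $E_6$ & $SU(5)\times SU(5)\subset E_8$\\ \hline
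$b$ & $1$ & $(B,\ 1)$\\
$a$ & $(-1)^\psi$ & $(1,\ {\rm diag}(-1,-1,-1,-1,1))$\\
$\gamma$ & $i^\kappa(-1)^{2T_3}$ & $(M,\ {\rm diag}(i,-1,1,1,i))$\\ \hline
\end{tabular}
\caption{\small Gauge embedding of $G$. Here $T_3$ is the weak isospin.}\label{act}
\end{center}
\end{table}

First we verify modular invariance. The obstruction to an orbifold lies in $H^3(G,U(1))$, and it
vanishes if it does so on the Sylow subgroups. These are $\Z_5$ and $\Z_2\times\Z_4$, and for such
groups level matching is sufficient \cite{Vafa}.

For $b$, the internal shift $\delta=\frac{48}5(1,2,-1,-2)$ has weight $\frac{48}5$, and the $E_8$ shift
$\frac15(2,1,0,-1,-2)$ has weight $\frac15$. Both lie in $\frac15\Z$, as required. The internal action
of $a$ and $\gamma$ is left-right symmetric and hence level matched. Their $E_6$ shifts are
$V_a=\Psi/2$ and $V_\gamma=K/4+\beta/2$, where $\beta$ is the root of the weak $SU(2)$. After
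diagonalizing $M$, their $E_8$ shifts are
\[
V_a'=(0^5;\ \tfrac12,\tfrac12,-\tfrac12,-\tfrac12,0),\qquad
V_\gamma'=(\tfrac12,-\tfrac12,\tfrac14,-\tfrac14,0;\ \tfrac14,-\tfrac12,0,0,\tfrac14).
\]
The inner products are
\[ V_a^2=3,\quad V_\gamma^2=1,\quad V_a\cdot V_\gamma=\tfrac98,\qquad
V_a'^2=1,\quad V_\gamma'^2=1,\quad V_a'\cdot V_\gamma'=-\tfrac18 . \]
The total gauge shift of $a^m\gamma^n$ therefore has weight $2m^2+n^2+mn$, which is an integer. So the
orbifold exists. What follows does not depend on the choice of discrete torsion.

Elements with an even power of $\gamma$ commute with the GUT $SU(5)$, and the others permute the four
factors cyclically. By section 3, no massless particle is fractionally charged. It remains to count the
integrally charged ones.

Consider the untwisted sector. Among the roots of $E_6$, the element $a$ removes the $SO(10)$
spinors. Then $\gamma$ removes the $10_{4,0}$ and its conjugate, on which it acts as $\pm i$, and also
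the $X$ and $Y$ bosons. This leaves $SU(3)\times SU(2)\times U(1)_Y\times U(1)^2$.

To find the matter, put $t=l_0+l_2-4$, $u=l_0-l_2$ and $u'=l_1-l_3$. The 149 monomials are the
solutions of
\[ u\equiv u'\equiv t\pmod2,\qquad|u|\le\min(4+t,8-t),\qquad|u'|\le\min(4-t,8+t). \]
Invariance under $b$ means $u+2u'\equiv0$ mod 5. Since $\gamma$ reverses $t$ and $\gamma^2$ reverses
$(u,u')$, it is enough to take $t\ge0$. There are 29 solutions in all, forming the nine orbits of
Table \ref{orb}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c||c|}
\hline
$t$ & $(u,u')$ & $l$ & length & charged states kept\\ \hline
1 & $(3,1)$ & $(4,2,1,1)$ & 4 & $10+\bar5$\\
1 & $(-1,3)$ & $(2,3,3,0)$ & 4 & $10+\bar5$\\
3 & $(3,1)$ & $(5,1,2,0)$ & 4 & $10+\bar5$\\ \hline
0 & $(-4,2)$ & $(0,3,4,1)$ & 4 & $5+\bar5$\\
2 & $(-4,2)$ & $(1,2,5,0)$ & 4 & $5+\bar5$\\
2 & $(6,2)$ & $(6,2,0,0)$ & 4 & $5+\bar5$\\ \hline
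2 & $(0,0)$ & $(3,1,3,1)$ & 2 & $5$\\
4 & $(0,0)$ & $(4,0,4,0)$ & 2 & $5$\\ \hline
0 & $(0,0)$ & $(2,2,2,2)$ & 1 & $L^c$\\ \hline
\end{tabular}
\caption{\small The $\gamma$-orbits of the $b$-invariant monomials.}\label{orb}
\end{center}
\end{table}

The last column is obtained as follows. Invariance under $a$ keeps the $(16)$ for odd $t$ and the
$(10)+(1)$ for even $t$. An orbit of length four contains each eigenvalue of $\gamma$ once, so each
remaining component survives once. An orbit of length two contains the eigenvalues $\pm1$. It keeps the
whole $5_{2,-2}$, on which $\gamma$ acts as $-(-1)^{2T_3}$, and none of the $\bar5_{-2,-2}$. The fixed
monomial keeps only the doublet of the $5_{2,-2}$, and the $(\overline{27})$ supplies the conjugate
doublet. The untwisted sector thus gives
\begin{equation}\label{untw}
3\times(10+\bar5)+3\times(5+\bar5)+2\times(5)+L+L^c .
\end{equation}

The twisted sectors that can contain massless states belong to the conjugacy classes of $a$, $b$, $ab$,
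$\gamma^2$ and $a\gamma^2$. Table \ref{tw} shows that in the first four every state with standard model
charges has $h>1$. The bounds apply to vector multiplets as well as to chiral multiplets.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
sector & $h_6$ & $h_8$ & $\hat h$\\ \hline
$a$ & $\ge1/2$ & $\ge1/2$ & $>0$\\
$b$ & $\ge2/3$ & $\ge1/5$ & $>1/5$\\
$ab$ & $\ge1/2$ & $\ge3/10$ & $>1/5$\\
$\gamma^2$ & $\ge2/5$ & $\ge1/2$ & $\ge9/32$\\ \hline
\end{tabular}
\caption{\small Lower bounds for twisted states with standard model charges.}\label{tw}
\end{center}
\end{table}

The bounds on $h_6$ are the smallest non-zero weights of $SO(10)$, $E_6$, $SO(10)$ and $SU(5)$
respectively. These groups commute with the corresponding shifts.

For $h_8$, recall that $E_8$ has two classes of involutions. One is the shift by half a root, with two
ground states of weight $\frac14$. The other has ground state weight $\frac12$. They are distinguished
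by $V'^2/2$ mod $\frac12$. For $a$, $\gamma^2$ and $a\gamma^2$ this weight is $\frac12$, $2$ and
$\frac94$. So the first two are of the second kind, and $a\gamma^2$ is of the first kind. A weight of
$SU(5)$ shifted by $\frac15(2,1,0,-1,-2)$ has five components that are spaced by fifths mod 1, and so
it contributes at least $\frac15$. A weight of the other $SU(5)$ shifted by $V_a'$ has one component
that differs from the other four by half-integers, and so it contributes at least $\frac1{10}$. This
gives the entries for $b$ and $ab$.

The bound on $\hat h$ for $\gamma^2$ was derived in section 2. For $a$ we have $\delta=(24,0,-24,0)$.
In (\ref{hhat}) the parafermion weights can all vanish only for $l=0$, and then the $v_i$ are not all
equal, so $\hat h>0$. For $b$ and $ab$ we have, respectively,
\[ \delta\equiv\tfrac{24}5(2,4,-2,-4),\qquad\delta\equiv\tfrac{24}5(7,4,3,6)\pmod{48}. \]
In both cases the $\delta_i$ differ mod 48 by non-zero multiples of $4.8$, and they do not fit into an
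arc shorter than $19.2$.

Suppose that $96\hat h\le19.2$. Then all $m_i=\pm l_i$, so that $v_i-\delta_i\equiv l_i$ or $-7l_i$.
The first term in (\ref{hhat}) is $\sum l_i(6-l_i)$. Up to order, it is at most $19.2$ only for $l=0$
and for
\[ (6,2,0,0),\quad(5,3,0,0),\quad(4,4,0,0),\quad(6,1,1,0),\quad(5,2,1,0), \]
where it equals $8,14,16,10,18$. The second term is at least $\frac12(v_i-v_k)^2$ for any $i$ and $k$.
\begin{itemize}
\item In the first three cases, the two entries with $l_i=0$ differ by at least $4.8$. The total is at
least $8+11.52$.
\item For $l=0$ and $(6,1,1,0)$, the offsets $v_i-\delta_i$ can be taken in $\{-7,0,1,6\}$. Two of the
$v_i$ then differ by at least $19.2-13=6.2$, and the second term alone is at least $19.22$.
\item For $(5,2,1,0)$, the entries with $l_i=1$ and $l_i=0$ differ by at least $7-4.8=2.2$. The total
is at least $18+2.42$.
\end{itemize}
Every total exceeds $19.2$. This contradiction completes the proof of Table \ref{tw}.

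Finally consider $g=a\gamma^2$. Its $E_6$ shift is equivalent to $\alpha/2$, where $\alpha=\Psi-K$ is a
root orthogonal to $SU(5)$. The roots orthogonal to $\alpha$ form $SU(6)$, and we have $h_8\ge\frac14$.
In the class of the adjoint of $E_6$, a non-zero $SU(6)$ weight gives $h_6\ge\frac34$. These states are
massive, since $\hat h>0$.

In the class of the $(27)$ we have $h_6\ge\frac5{12}$. Equality holds for the vectors $p+\alpha/2$ with
$p\in27$ and $p\cdot\alpha=-1$, which form a $\bar5+1$. The class of the $(\overline{27})$ gives a
$5+1$ in the same way. In these two classes the $N=2$ bound $h_{\rm int}\ge|J|/2$, applied at
$J=\pm1$, gives $\hat h\ge\frac13$. Since $\frac5{12}+\frac14+\frac13=1$, massless charged states
saturate all three bounds. Their internal parts are therefore the states that would give the twisted
$(27)$'s and $(\overline{27})$'s of the $(2,2)$ orbifold by $g$.

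These are counted by the rules of \cite{IV}. The sector $gj^k$ contributes the invariant elements of
the Jacobian ring of its fixed variables, multiplied by their volume form. On the $x_i$, the element $g$
has eigenvalues $(1,1,-1,-1)$.
\begin{itemize}
\item For $k=0,4$ the fixed potential has the form $\xi_1^8+\xi_2^8+y^2$. The three monomials of degree
two give three $(27)$'s for each $k$, and those of degree ten give their CPT conjugates.
\item For $k=2,6$ only $y$ is fixed, and $dy$ is projected out by $j$.
\item For odd $k$ nothing is fixed. The sectors $k=1,5$ give one $(\overline{27})$ each, and $k=3,7$
give their CPT conjugates.
\end{itemize}
Including the two $E_8$ ground states $\pm\alpha'/2$, we have twelve $\bar5$'s and four $5$'s before
projection.

The centralizer of $g$ is generated by $g$ and $\gamma$, and $g$ acts trivially on level-matched
states. Because $\gamma g\gamma^{-1}=gj^4$, the elements $\gamma$ and $\gamma^3$ exchange the sectors
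$k$ and $k+4$, and so they have trace zero. The element $\gamma^2$ also has trace zero. Indeed,
$\alpha'\equiv2V_a'+4V_\gamma'$ modulo twice the $E_8$ lattice, so $2V_\gamma'\cdot\alpha'\equiv\frac12$
mod 1, and $\gamma^2$ acts with opposite signs on the two $E_8$ ground states. These statements hold
separately for each standard model weight. Exactly one quarter of the states survives, namely
\begin{equation}\label{twst}
3\times(\bar5)+(5).
\end{equation}

The sum of (\ref{untw}) and (\ref{twst}) is the spectrum (\ref{main}). As a check, note that the two
parts were computed independently and that each is anomalous by itself. The two unpaired $5$'s of the
untwisted sector are cancelled exactly by the twisted sector. No twisted sector contains a charged vector
multiplet, so the standard model group is a direct factor of the gauge group. Hypercharge is anomaly
free, and its gauge boson remains massless.

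\section{Conclusions}

Three families, a broken GUT group and integer charges for all massless color singlets can be obtained
together in a lifted Gepner model. The two requirements are met by separate means. The cyclic
permutation makes the fractional charges massive, because its twisted sectors have no admissible Ramond
ground state. The lift and the $\Z_2$ projection reduce the number of families to three, and their
twisted states with standard model charges are made massive by the action on $E_8$. The matter beyond
the MSSM fills complete $SU(5)$ multiplets, so it does not alter the differences of the one-loop beta
functions.

Our statements concern the tree-level spectrum at the exact CFT point. We have not listed the standard
model singlets, and we have not shown that the six $5+\bar5$ pairs can be made massive. As in many
heterotic models there is an anomalous $U(1)$: the sum of $\psi$ over the $5$'s and $\bar5$'s, plus
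three times the sum over the $10$'s, equals $12-12-4-1=-5$. We have not analyzed the resulting shift of
the vacuum.

For B-L lifting in the strict sense, section 3 shows that no choice of internal CFT can produce three
families with the second lift. Whether the first lift can do so without massless fractional charges
remains open.

\end{document}
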